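# A short proof of the spectral asymptotics for the Laplacian with distant perturbations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borisov described the discrete spectrum of the Laplacian in $\mathbb R^n$ perturbed by finitely many abstract localized operators whose supports move apart. We give a short, self-contained proof of his convergence theorem and of all his general asymptotic formulas. One estimate at the limiting energy counts the eigenvalues and locates the eigenfunctions. The main asymptotic formula then follows from Gershgorin's theorem. Several remainders improve along the way.

## 1. Results

### Setting

Let $n\ge1$ and $m\ge2$. Write $W^2(\Omega)$ for the $L^2$ Sobolev space of order two, $W^2=W^2(\mathbb R^n)$, and $\|\cdot\|$ for the $L^2$ norm. Functions in $L^2(\Omega)$ are extended by zero.

Let $\Omega_1,\dots,\Omega_m\subset\mathbb R^n$ be bounded smooth domains. Let $L_i:W^2(\Omega_i)\to L^2(\Omega_i)$ be bounded operators such that, for all $u,v\in W^2(\Omega_i)$,
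$$
(L_iu,v)=(u,L_iv),\qquad |(L_iu,u)|\le\alpha\|\nabla u\|^2_{L^2(\Omega_i)}+\gamma\|u\|^2_{L^2(\Omega_i)},\qquad \alpha<1. \tag{1}
$$
Let $V_i$ be $L_i$ translated to $\Omega_i+X_i$, and put
$$
H_i=-\Delta+V_i,\qquad H=-\Delta+\sum_{i=1}^mV_i,\qquad l=\min_{i\ne j}|X_i-X_j|.
$$
Assume that $H_i$ and $H$ are self-adjoint on $W^2$. These are the hypotheses of [1]. (In [1, §1], condition (1) is printed for functions vanishing on the boundary. It is restated in [1, (2.1)], and used, in the form above.)

Let $\sigma_*$ be the union of the discrete spectra of the $H_i$. Fix $\lambda_*=-\kappa^2$ with $\kappa>0$, and set
$$
\varepsilon=l^{-(n-1)/2}e^{-\kappa l},\qquad \theta=\frac{l}{2\kappa}.
$$
Throughout, $l$ is large, and the constants in $O(\cdot)$ and $\lesssim$ are independent of the points $X_i$.

Let $p_i=\dim\ker(H_i-\lambda_*)$ and $p=\sum p_i$. Let $\Psi_i:\mathbb C^{p_i}\to L^2$ be a map whose columns form an orthonormal basis of this kernel, and put $\Psi=(\Psi_1,\dots,\Psi_m):\mathbb C^p\to L^2$. The *interaction matrix* $M$ is the $p\times p$ matrix with blocks
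$$
M_{ii}=0,\qquad M_{ij}=\Psi_i^*V_i\Psi_j\quad(i\ne j).
$$
We write $A(\lambda)$ for the $p\times p$ matrix $\mathrm A(\lambda,X)$ of [1]. It is defined in §4.

### Statements

**Theorem 1 (convergence).**

(a) The essential spectra of $H_i$ and $H$ equal $[0,\infty)$. The total multiplicity of their negative eigenvalues is bounded independently of the $X_i$.

(b) Every neighbourhood of $\sigma_*\cup\{0\}$ contains all negative eigenvalues of $H$ once $l$ is large.

(c) There is $\delta>0$ such that, for large $l$, the operator $H$ has exactly $p$ eigenvalues $\lambda_1\le\dots\le\lambda_p$ in $[\lambda_*-\delta,\lambda_*+\delta]$, counted with multiplicity. They satisfy $d_s:=\lambda_s-\lambda_*=O(\varepsilon)$.

In the next two theorems $\lambda_*\in\sigma_*$, and $u_1,\dots,u_p$ are orthonormal eigenfunctions for $\lambda_1,\dots,\lambda_p$.

**Theorem 2 (main asymptotics).**

(a) There are vectors $c_s\in\mathbb C^p$ such that
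$$
A(\lambda_s)c_s=d_sc_s,\qquad \|u_s-\Psi c_s\|_{W^2}=O(\varepsilon),
$$
$$
|c_s|=1+O(l\varepsilon),\qquad (c_s,c_t)=O(\varepsilon)\quad(s\ne t).
$$
In particular, each $\lambda_s$ solves $\det\big((\lambda-\lambda_*)I-A(\lambda)\big)=0$.

(b) The eigenvalues $\tau_s$ of $A(\lambda_*)$, counted with algebraic multiplicity, are $O(\varepsilon)$. They can be numbered so that
$$
\lambda_s=\lambda_*+\tau_s\big(1+O(l\varepsilon)\big).
$$

(c) Suppose $A(\lambda_*)=A_0+A_1$, where $A_0$ has a basis of unit eigenvectors whose determinant stays bounded away from zero. Then the eigenvalues $\tau^0_s=O(\|A_0\|)$ of $A_0$ can be numbered so that
$$
\lambda_s=\lambda_*+\tau_s^0\big(1+O(l\varepsilon)\big)+O(\|A_1\|).
$$

Dividing $u_s$ and $c_s$ by $|c_s|$ gives the normalization $|c_s|=1$ used in [1].

**Theorem 3 (explicit asymptotics).**

(a) The matrix $M$ is Hermitian, its eigenvalues $\mu_1\le\dots\le\mu_p$ are $O(\varepsilon)$, and
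$$
\lambda_s=\lambda_*+\mu_s+\theta\mu_s^2+O(\varepsilon^2).
$$
For example, if $p_1=p_2=1$ and $p=2$, then $\mu_{1,2}=\mp|M_{12}|$.

(b) If $p=p_1=1$ and $\psi$ is the normalized eigenfunction of $H_1$, then
$$
\lambda_1=\lambda_*-\sum_{j=2}^m\big(V_1(H_j-\lambda_*)^{-1}V_j\psi,\psi\big)+O(\varepsilon^3).
$$
A corresponding eigenfunction is $\psi+O(\varepsilon)$ in $W^2$.

### Earlier work

Widely separated potential wells are a classical subject; see Klaus and Simon [7] and Harrell [8]. Fefferman, Shapiro and Weinstein [10] recently treated the splitting of a simple level for bounded potentials, using energy estimates, a Schur complement and Rouché's theorem.

In the present generality $V_i$ may be nonlocal and of second order, and the results are due to Borisov [1], building on his waveguide paper [2]. Later, Borisov and Golovina [3] and Golovina [4, 5] studied resolvents and spectra for more general unperturbed operators. Golovina [6] treated arbitrary multiplicity for two perturbations in the plane. I have not consulted the full texts of [3–6], and the comparison below is with [1].

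| Quantity | In [1] | Here |
|---|---|---|
| Convergence and multiplicities | Theorems 1.1, 1.2 | Theorem 1 |
| Relative error in Theorem 2(b) | $(l\varepsilon)^{1/p}$ (Theorem 1.3) | $l\varepsilon$ |
| Bound on $(c_s,c_t)$ | $l^{n-1}\varepsilon$ (Theorem 1.3) | $\varepsilon$ |
| Theorem 2(c) | Theorem 1.4 | the same |
| $d_s-\mu_s$ | $O(l\varepsilon^2)$ (Theorem 1.5, Corollary 1.6) | $\theta\mu_s^2+O(\varepsilon^2)$ |
| Error in Theorem 3(b) | $l\varepsilon^3$ (Theorem 1.7) | $\varepsilon^3$ |

In [1] the numbers $d_s$, $\tau_s$ and $\mu_s$ are each listed by increasing modulus. This has to be read as "suitably numbered": §6 shows that the literal pairing can give the wrong sign.

### What is new in the proof

The proof in [1] first shows that the eigenvalue problem is equivalent to a matrix problem that is nonlinear in $\lambda$. It then counts the zeros of a determinant by Rouché's theorem, proves that the inverse matrix has simple poles, identifies orders of zeros with multiplicities, and finds the asymptotics of the zeros. The last two steps are imported from [2].

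None of these steps is needed here. The count comes from Lemma 3, which uses no cutoff functions and no varying spectral parameter. After that we need only the easy implication that an eigenfunction yields a solution of the matrix problem. These solutions form a basis in which $A(\lambda_*)$ is almost diagonal, so Gershgorin's theorem applies.

The ingredients are classical. The decomposition in Lemma 3 is Faddeev's [11]. Related coupled equations occur in [2], and a similar estimate for potentials occurs in [10]. Quasimodes and interaction matrices are standard [8, 9]. The matrix $A$ is Borisov's, built by Gadyl'shin's version of the Birman–Schwinger method. Deriving relative eigenvalue bounds from multiplicative perturbations is familiar in numerical linear algebra [12].

## 2. Preliminaries

**Proof of Theorem 1(a).** The sets $\Omega_i+X_i$ are disjoint, so (1) gives
$$
(Hu,u)\ge\sum_i\Big((1-\alpha)\|\nabla u\|^2_{L^2(\Omega_i+X_i)}-\gamma\|u\|^2_{L^2(\Omega_i+X_i)}\Big).
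$$
In particular $H\ge-\gamma$. The right side is nonnegative if, on each $\Omega_i+X_i$, the function $u$ is orthogonal to the Neumann eigenfunctions with eigenvalue below $\gamma/(1-\alpha)$. The number of these conditions is finite and independent of the $X_i$. It bounds the dimension of the negative spectral subspace.

For $0\ne\varphi\in C_0^\infty(\mathbb R^n\setminus\{0\})$ and $h\to0$, the functions $h^{n/2}\varphi(hx)e^{\mathrm i\xi\cdot x}$ eventually vanish on all $\Omega_i+X_i$. They form a Weyl sequence at $|\xi|^2$, so $[0,\infty)$ lies in the spectrum. The same arguments apply to each $H_i$. ∎

By the open mapping theorem, the graph norm of $H_i$ is equivalent to the $W^2$ norm. Since $\lambda_*$ lies outside the essential spectrum, the spectral theorem gives
$$
\|v-\Psi_i\Psi_i^*v\|_{W^2}\lesssim\|(H_i-\lambda_*)v\|,\qquad v\in W^2. \tag{2}
$$
The constant is uniform because $H_i$ is a translate of a fixed operator. If $p_i=0$, we read $\Psi_i\Psi_i^*=0$.

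Let $B_i$ be the translate by $X_i$ of a fixed bounded open neighbourhood of $\overline{\Omega_i}$. Thus $V_iu\in L^2(B_i)$ and $\|V_iu\|\lesssim\|u\|_{W^2(B_i)}$. Put $R(\lambda)=(-\Delta-\lambda)^{-1}$ and $R=R(\lambda_*)$.

**Lemma 1.** If $i\ne j$, $f\in L^2(B_j)$, $\lambda\in\mathbb C$ and $|\lambda-\lambda_*|\le1/l$, then
$$
\|R(\lambda)f\|_{W^2(B_i)}\lesssim\varepsilon\|f\|,\qquad \|(R^2-\theta R)f\|_{L^2(B_i)}\lesssim\varepsilon\|f\|.
$$

*Proof.* With $r=|x-y|$, $\zeta=\sqrt{-\lambda}$ and $\nu=n/2-1$, the kernel of $R(\lambda)$ is
$$
G_\lambda(r)=(2\pi)^{-n/2}(\zeta/r)^\nu K_\nu(\zeta r).
$$
We use the standard formulas [14, §§10.29, 10.40]
$$
(z^{\pm\nu}K_\nu)'=-z^{\pm\nu}K_{\nu\mp1},\qquad K_\nu(z)=\sqrt{\frac{\pi}{2z}}\,e^{-z}\big(1+O(|z|^{-1})\big)\quad(\operatorname{Re}z>0,\ z\to\infty).
$$
For $x\in B_i$ and $y\in B_j$ we have $r\ge l-O(1)$. Also $\zeta=\kappa+O(1/l)$. So $G_\lambda$ and its $x$-derivatives of order at most two are $O\big(\varepsilon e^{-(r-l)\operatorname{Re}\zeta}\big)$. This gives the first bound.

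The kernel of $R^2=R'(\lambda_*)$ is
$$
\frac r{2\kappa}\,\frac{K_{\nu-1}(\kappa r)}{K_\nu(\kappa r)}\,G_{\lambda_*}(r)=\Big(\frac r{2\kappa}+O(1)\Big)G_{\lambda_*}(r).
$$
Hence the kernel of $R^2-\theta R$ is $O\big((1+|r-l|)\,\varepsilon e^{-\kappa(r-l)}\big)=O(\varepsilon)$. ∎

The eigenvalue equation for $H_j$ reads $\Psi_j=-RV_j\Psi_j$. Lemma 1 therefore gives
$$
\Psi_j=O(\varepsilon)\ \text{ in } W^2(B_i),\qquad i\ne j. \tag{3}
$$

**Lemma 2.** We have $M=M^*=O(\varepsilon)$ and
$$
(H-\lambda_*)\Psi=O(\varepsilon),\qquad \Psi^*(H-\lambda_*)\Psi=M+O(\varepsilon^2),\qquad \Psi^*\Psi=I-\theta M+O(\varepsilon).
$$

*Proof.* By (3), $(H-\lambda_*)\Psi_j=\sum_{k\ne j}V_k\Psi_j=O(\varepsilon)$. Again by (3), $\Psi_i^*V_k\Psi_j=O(\varepsilon^2)$ when $k\ne i,j$. This proves the first two displayed formulas.

Put $F_j=V_j\Psi_j$. For $i\ne j$,
$$
M_{ij}=F_i^*\Psi_j=-F_i^*RF_j,\qquad \Psi_i^*\Psi_j=F_i^*R^2F_j.
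$$
So $M$ is Hermitian, and Lemma 1 gives the remaining claims. ∎

In particular $\Psi^*\Psi\to I$. Hence the orthogonal projection $P=\Psi(\Psi^*\Psi)^{-1}\Psi^*$ has rank $p$ and is uniformly bounded from $L^2$ to $W^2$. If $p=0$, we set $P=0$.

## 3. The key estimate and the convergence theorem

Lemma 2 says that eigenfunctions of the $H_i$ are approximate eigenfunctions of $H$. Conversely, an approximate eigenfunction of $H$ splits into approximate eigenfunctions of the $H_i$.

**Lemma 3.** For all $u\in W^2$,
$$
\|u-Pu\|_{W^2}\lesssim\|(H-\lambda_*)u\|+\varepsilon\|u\|.
$$

*Proof.* Put $f=(H-\lambda_*)u$ and $v_i=-RV_iu$. Then
$$
u=Rf+\sum_iv_i,\qquad (H_i-\lambda_*)v_i=V_i(v_i-u)=-V_iRf+\sum_{j\ne i}V_iRV_ju.
$$
By Lemma 1, the last expression has norm $\lesssim\|f\|+\varepsilon\|u\|_{W^2}$. By (2), the same bound holds for the $W^2$ norm of $u-\sum_i\Psi_i\Psi_i^*v_i$. Applying $I-P$, which annihilates this sum, we get
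$$
\|u-Pu\|_{W^2}\lesssim\|f\|+\varepsilon\|u\|_{W^2}\lesssim\|f\|+\varepsilon\|u\|+\varepsilon\|u-Pu\|_{W^2}.
$$
For large $l$ the last term is absorbed into the left side. ∎

**Proof of Theorem 1(b), (c).** Let $E(\rho)$ be the spectral subspace of $H$ for $[\lambda_*-\rho,\lambda_*+\rho]$. If $u\in E(\delta)$ and $Pu=0$, Lemma 3 gives $\|u\|\lesssim(\delta+\varepsilon)\|u\|$. For a small fixed $\delta$ and large $l$ this forces $u=0$. Thus $\dim E(\delta)\le p$.

By Lemma 2 there is a constant $b$ such that $\|(H-\lambda_*)u\|\le b\varepsilon\|u\|$ on the range of $P$. By the spectral theorem, no nonzero vector of this range is orthogonal to $E(b\varepsilon)$. Thus $\dim E(b\varepsilon)\ge p$, which proves (c).

The case $p=0$ shows that each point of $[-\gamma,0)\setminus\sigma_*$ has a neighbourhood free of the spectrum of $H$ for large $l$. Since $H\ge-\gamma$, compactness gives (b). ∎

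From now on $p\ge1$. Let $U=(u_1,\dots,u_p):\mathbb C^p\to L^2$ and $D=\operatorname{diag}(d_s)$, so that
$$
U^*U=I,\qquad (H-\lambda_*)U=UD,\qquad D=O(\varepsilon).
$$

**Lemma 4.** There is a $p\times p$ matrix $C$ with $U=\Psi C+O(\varepsilon)$ in $W^2$. Every such matrix satisfies
$$
C^*MC=D+O(\varepsilon^2),\qquad C^*C=I+\theta D+O(\varepsilon).
$$
In particular, $C$ and $C^{-1}$ are uniformly bounded.

*Proof.* Lemma 3 gives $U=PU+O(\varepsilon)$ in $W^2$, so $C$ exists. Any such $C$ is bounded because $\Psi^*\Psi\to I$. Write $\Psi C=U+S$, where $S=O(\varepsilon)$ in $W^2$. Then
$$
C^*\Psi^*(H-\lambda_*)\Psi C=D+DU^*S+S^*UD+S^*(H-\lambda_*)S=D+O(\varepsilon^2).
$$
With Lemma 2 this gives the first formula. Likewise $C^*\Psi^*\Psi C=I+O(\varepsilon)$, so $C^*C=I+\theta C^*MC+O(\varepsilon)$. The second formula follows, since $\theta\varepsilon\to0$. ∎

## 4. The main asymptotics

### Definition of $A(\lambda)$

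The definition in [1] involves auxiliary operators, which we call $Q_i$. One may simply take $Q_i=0$. We allow general $Q_i$ only so that Theorem 2 covers exactly the matrix of [1].

Let $Q_i:W^2\to W^2$ be the translate by $X_i$ of a fixed operator with the following properties:

- $Q_iu$ vanishes outside $B_i$;
- $\|Q_iu\|_{W^2}\lesssim\|u\|_{W^2(B_i)}$;
- $Y_i=I-Q_i$ is invertible on $W^2$.

Put $\widetilde V_i(\lambda)=V_i-(H_i-\lambda)Q_i$. Like $V_iu$, the function $\widetilde V_i(\lambda)u$ lies in $L^2(B_i)$ and has norm $\lesssim\|u\|_{W^2(B_i)}$. We have
$$
(H_i-\lambda)Y_iR(\lambda)=I+\widetilde V_i(\lambda)R(\lambda). \tag{4}
$$
On $\mathcal E=\bigoplus_iL^2(B_i)\subset L^2$, write
$$
I+\sum_i\widetilde V_i(\lambda)R(\lambda)=N(\lambda)+T(\lambda),
$$
where $N$ is the block diagonal part and $T$ is the off-diagonal part. The $i$-th block of $N$ is the restriction of (4) to $L^2(B_i)$.

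For $\lambda\ne\lambda_*$ near $\lambda_*$, the operator (4) has inverse $(-\Delta-\lambda)Y_i^{-1}(H_i-\lambda)^{-1}$. Since (4) does not change a function outside $B_i$, this inverse preserves $L^2(B_i)$. By the spectral theorem, $(H_i-\lambda)^{-1}-\Psi_i\Psi_i^*/(\lambda_*-\lambda)$ is holomorphic near $\lambda_*$ as a map from $L^2$ to $W^2$. Therefore
$$
N(\lambda)^{-1}=\frac{\Phi\Pi}{\lambda_*-\lambda}+Z(\lambda), \tag{5}
$$
where $Z$ is holomorphic and uniformly bounded near $\lambda_*$. Here $\Phi:\mathbb C^p\to\mathcal E$ and $\Pi:\mathcal E\to\mathbb C^p$ are block diagonal, with blocks
$$
\Phi_i=(-\Delta-\lambda_*)Y_i^{-1}\Psi_i,\qquad \Pi_i=\Psi_i^*|_{L^2(B_i)}.
$$
The columns of $\Phi_i$ lie in $L^2(B_i)$ because (4) annihilates them at $\lambda=\lambda_*$. Define
$$
A(\lambda)=\Pi\,T(\lambda)\big(I+Z(\lambda)T(\lambda)\big)^{-1}\Phi .
$$
By Lemma 1,
$$
T \text{ and } A \text{ are holomorphic and } O(\varepsilon)\text{ in the disc } |\lambda-\lambda_*|\le1/l. \tag{6}
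$$

*Identification with [1].* Borisov takes $Q_i=\chi_i(-\Delta_i^D+V_i-\mathrm i)^{-1}V_i$. Here $\Delta_i^D$ is the Dirichlet Laplacian in $B_i$, and $\chi_i$ is a smooth cutoff equal to one near $\overline{\Omega_i}+X_i$ and zero outside $B_i$. Since $V_i\chi_i=V_i$, the second resolvent identity shows that $Y_i$ has inverse $I+\chi_i(-\Delta_i^D-\mathrm i)^{-1}V_i$. So this choice is admissible. Up to translation, $N,T,\Pi,Z$ and the columns of $\Phi$ are then the objects $\mathrm I+\mathcal T_7,\mathcal T_8,\mathcal T_9,\mathcal T_{10}$ and $\boldsymbol\phi_s$ of [1, §4], and $A$ is his matrix. (In the displayed definition of $\mathcal T_9$ there, $\phi$ is a misprint for $\psi$; compare [1, Lemma 3.2 and §6].)

### Proof of Theorem 2(a)

Let $\Gamma(\lambda):\mathcal E\to\mathbb C^p$ be block diagonal with blocks $\Psi_i^*Y_iR(\lambda)$. Then
$$
\Pi N=(\lambda_*-\lambda)\Gamma,\qquad I=\Phi\Gamma+ZN. \tag{7}
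$$
The first identity follows by applying $\Psi_i^*$ to (4). The second follows by multiplying (5) on the right by $N$, and it extends to $\lambda=\lambda_*$ by continuity.

For $i\ne j$ we have $Q_iQ_j=0$ and $V_iQ_j=0$. Hence $Y:=I-\sum_iQ_i=Y_1\cdots Y_m$ is uniformly bounded on $W^2$ together with its inverse, and
$$
(H-\lambda)YR(\lambda)=I+\sum_i\widetilde V_i(\lambda)R(\lambda).
$$

Take $\lambda=\lambda_s$ and $g=(-\Delta-\lambda_s)Y^{-1}u_s$, so that $\|g\|\lesssim1$. The last operator annihilates $g$. Thus $g\in\mathcal E$ and $Ng=-Tg$. With $c_s=\Gamma g$, the identities (7) become
$$
d_sc_s=\Pi Tg,\qquad (I+ZT)g=\Phi c_s.
$$
Therefore $A(\lambda_s)c_s=d_sc_s$ and $g=\Phi c_s+O(\varepsilon)$.

By (3), in $W^2$,
$$
YR\Phi_i=YY_i^{-1}\Psi_i=\Psi_i-\sum_{j\ne i}Q_j\Psi_i=\Psi_i+O(\varepsilon).
$$
Also $R(\lambda_s)-R=O(\varepsilon)$ as a map from $L^2$ to $W^2$. It follows that
$$
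u_s=YR(\lambda_s)g=\Psi c_s+O(\varepsilon)\quad\text{in }W^2.
$$
So Lemma 4 applies to $C=(c_1,\dots,c_p)$. Since $D$ is diagonal, its formula for $C^*C$ gives $|c_s|=1+O(l\varepsilon)$ and $(c_s,c_t)=O(\varepsilon)$ for $s\ne t$. ∎

### Proof of Theorem 2(b), (c)

We use Gershgorin's theorem in the following form [13, §6.1].

> Suppose the $s$-th column of a $p\times p$ matrix $F$ has $\ell^1$ norm at most $\rho_s$. Then the eigenvalues of $\operatorname{diag}(z_s)+F$ can be numbered so that the $s$-th one lies in the same connected component of $\bigcup_t\{z:|z-z_t|\le\rho_t\}$ as $z_s$.

By (6) and the Schwarz lemma, $\|A(\lambda_s)-A(\lambda_*)\|\lesssim l\varepsilon|d_s|$. Part (a) then gives
$$
A(\lambda_*)c_s=d_sc_s+O(l\varepsilon|d_s|).
$$
Since $C^{-1}$ is bounded, $C^{-1}A(\lambda_*)C=D+F$, where the $s$-th column of $F$ has $\ell^1$ norm at most $\eta|d_s|$ and $\eta=O(l\varepsilon)$.

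We may assume $\eta\le1/2$. If the discs $|z-d_s|\le\eta|d_s|$ and $|z-d_t|\le\eta|d_t|$ meet, then $|d_t-d_s|\le4\eta|d_s|$. A component contains at most $p$ discs, so every point of the component of $d_s$ is within $O(\eta|d_s|)$ of $d_s$. This includes the case $d_s=0$. Gershgorin's theorem gives $\tau_s=d_s(1+O(l\varepsilon))$, which proves (b).

For (c), the matrix of unit eigenvectors of $A_0$ has a bounded inverse by Cramer's rule. In that basis, Gershgorin's theorem with radii $O(\|A_1\|)$ gives $\tau_s=\tau_s^0+O(\|A_1\|)$ for a suitable numbering of the $\tau_s^0$. Substitute this into (b). ∎

## 5. Proof of Theorem 3

This section does not use §4.

**(a)** The first two claims are in Lemma 2. By Lemma 4, the matrix $C_1=C(I+\theta D)^{-1/2}$ satisfies $C_1^*C_1=I+O(\varepsilon)$. By polar decomposition, $C_1=C_0+O(\varepsilon)$ with $C_0$ unitary. Since $M=O(\varepsilon)$, Lemma 4 gives
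$$
C_0^*MC_0=D(I+\theta D)^{-1}+O(\varepsilon^2).
$$
The function $d\mapsto d/(1+\theta d)$ is increasing for $d>-1/\theta$. So the min–max principle yields
$$
\mu_s=\frac{d_s}{1+\theta d_s}+O(\varepsilon^2)=d_s-\theta d_s^2+O(\varepsilon^2),
$$
where we used $l^2\varepsilon\to0$. Hence $\theta d_s^2=\theta\mu_s^2+O(l^2\varepsilon^3)$, and (a) follows.

**(b)** By Lemma 4, a multiple $u$ of $u_1$ equals $\psi+O(\varepsilon)$ in $W^2$. For $j\ge2$ put $w_j=(H_j-\lambda_*)^{-1}V_j\psi$. By (2) and (3), $w_j=O(\varepsilon)$ in $W^2$. Since $w_j=RV_j(\psi-w_j)$, Lemma 1 gives $\|V_kw_j\|=O(\varepsilon^2)$ for $k\ne j$.

The function $w=\psi-\sum_{j\ge2}w_j$ satisfies
$$
(H-\lambda_*)w=-\sum_{j\ge2}\sum_{k\ne j}V_kw_j.
$$
Take the inner product with $u$. The terms with $k\ne1$ are $O(\varepsilon^3)$, because $u=O(\varepsilon)$ in $L^2(B_k)$. Thus
$$
d_1\,(w,u)=-\sum_{j\ge2}(V_1w_j,\psi)+O(\varepsilon^3).
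$$
The right side is $O(\varepsilon^2)$ and $(w,u)=1+O(\varepsilon)$. This proves (b). ∎

## 6. Why the eigenvalues cannot be paired by modulus

If both lists are sorted by modulus, Theorem 2(b) still gives $|d_s|=|\tau_s|(1+O(l\varepsilon))$. The following example shows that the absolute values cannot then be removed, for any choice of the $Q_i$.

We have $\Psi_i^*\widetilde V_i(\lambda_*)=\Psi_i^*V_i$, and $V_iY_j^{-1}=V_i$ for $i\ne j$. Hence $\Pi T(\lambda_*)\Phi=M$ and $A(\lambda_*)=M+O(\varepsilon^2)$. As in the proof of Theorem 2(c), the eigenvalues of these two matrices agree up to $O(\varepsilon^2)$.

Let $n\ge2$. Take three copies of a smooth, compactly supported, radial, nonpositive potential with ground state energy $\lambda_*<0$. Place them at the vertices of an isosceles triangle with base $|X_1-X_2|=l$ and legs of length at least $l$. The ground state and $G_{\lambda_*}$ are positive and radial. So the formula $M_{ij}=-F_i^*RF_j$ gives
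$$
M_{12}=-a,\qquad M_{13}=M_{23}=-b,
$$
where $a>0$ is comparable to $\varepsilon$, and $b$ takes every value in $(0,a]$ as the legs vary.

The eigenvalues of $M$ are $a$ and $\big(-a\pm\sqrt{a^2+8b^2}\big)/2$. Choose $b$ so that
$$
(\mu_1,\mu_2,\mu_3)=(-a-\theta a^2,\ \theta a^2,\ a).
$$
Theorem 3(a) gives
$$
(d_1,d_2,d_3)=(-a,\ \theta a^2,\ a+\theta a^2)+O(\varepsilon^2).
$$
Since $\theta a^2/\varepsilon^2\to\infty$, the shift $d_s$ of largest modulus is asymptotic to $+a$. The eigenvalues of largest modulus of $M$ and of $A(\lambda_*)$ are asymptotic to $-a$. So the formulas of [1] require a suitable numbering, as in Theorems 2 and 3.
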